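# Cluster tilting modules and higher Auslander algebras for arbitrary Nakayama algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we classify the $d$-cluster tilting modules over all Nakayama algebras, with no condition on the relations or the global dimension. The Kupisch series determines a word in three moves on $(d+1)$-angulated polygons, and the $d$-cluster tilting modules are the fixed points of this word. This gives a list of all $d$-representation-finite Nakayama algebras, an existence criterion, and a formula for the number of $d$-cluster tilting modules. We also classify all Nakayama algebras that are higher Auslander algebras. Those of global dimension $g$ are parametrised by compositions and cyclic compositions with parts in $(g/2,g]$.

## 1. Introduction

Let $A$ be a finite-dimensional algebra. A module $M$ is *$d$-cluster tilting* if
$$\operatorname{add}M=\{Y:\operatorname{Ext}^i(M,Y)=0,\ 0<i<d\}=\{Y:\operatorname{Ext}^i(Y,M)=0,\ 0<i<d\}.$$
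If such a module exists, $A$ is called *$d$-representation-finite* [DI]. The algebra $A$ is a *higher Auslander algebra* if its global and dominant dimensions are finite and equal. These notions are the two sides of Iyama's Auslander correspondence [I2]. For Nakayama algebras they lead to two classification problems.

**Which Nakayama algebras have $d$-cluster tilting modules, and what are these modules?** The best previous results are the following.

- Vaso [V1] treated linear Nakayama algebras with homogeneous relations, and Nakayama algebras of global dimension $d$. He also gave a test for representation-directed algebras, which implies uniqueness in the linear case. In [V2] he built further examples by gluing.
- Darpö and Iyama [DI] treated self-injective Nakayama algebras.
- Herschend, Kvamme and Vaso [HKV] treated all Nakayama algebras under the much stronger hypothesis that $M$ is $d\mathbb Z$-cluster tilting.

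**Which Nakayama algebras are higher Auslander algebras?** Here the following is known.

- Madsen, Marczinzik and Zaimi [MMZ] settled the case where the global dimension is at least the number of simples.
- Sen [Se] reduced the cyclic case to the linear case. Sen, Todorov and Zhu [STZ] listed the cyclic algebras of global dimension 3 and 4.
- Ringel [R] classified the linear algebras with concave Kupisch series.
- Shen [Sh2] gave a recognition criterion in terms of the resolution quiver; see also [HSZ].

We solve both problems in full.

### Notation

A Nakayama algebra is an algebra $A=KQ/I\ne K$. Here $K$ is a field, $I$ is admissible, and $Q$ is an oriented path (*linear case*) or an oriented cycle (*cyclic case*) with $n$ vertices. The projective module $P_a$ has composition factors $S_a,\dots,S_{a+c_a-1}$ from top to socle. The index $a$ runs through $0,\dots,n-1$ in the linear case, and through $\mathbb Z$, with period $n$, in the cyclic case.

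The *Kupisch series* $(c_a)$ determines $A$. The only restrictions on it are $c_{a+1}\ge c_a-1$ and $c_a\ge2$, except that $c_{n-1}=1$ in the linear case. Put $f(a)=a+c_a$. An *interval* is a pair $(a,b)$ with $a<b\le f(a)$. We identify it with the uniserial module with factors $S_a,\dots,S_{b-1}$.

Put $w_a=D$ if $c_{a+1}=c_a-1$, and $w_a=RU^{c_{a+1}-c_a}$ otherwise. The *Kupisch word* of $A$ is
$$w=U^{c_0-1}w_0\cdots w_{n-2}\ \text{ (linear case)},\qquad w=w_0\cdots w_{n-1}\ \text{ (cyclic case)}.$$

### Cluster tilting modules

Fix $d\ge2$ and put $e=d-1$. A *rooted angulation with $l\ge1$ cells* is a subdivision of the convex polygon with vertices $0,1,\dots,el+1$ into $l$ cells, each a $(d+1)$-gon, by non-crossing diagonals. Its *root* is the side $(0,el+1)$. The three letters act on the right as follows.

- $U$ glues a new cell onto the root, with new vertices $el+2,\dots,el+e+1$.
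- $R$ relabels each vertex $v$ as $v-e$ modulo $el+2$.
- $D$ is defined only if $(e,el+1)$ is a diagonal of the angulation. It cuts off the cell containing the vertices $0,\dots,e-1$, and relabels $v$ as $v-e$.

**Theorem A.** *Let $A$ be a Nakayama algebra with Kupisch word $w$. The basic $d$-cluster tilting $A$-modules are in bijection with the rooted angulations $T$ such that $T\cdot w$ is defined and equals $T$. Here $T$ has one cell in the linear case and $c_0$ cells in the cyclic case.*

*A non-projective interval $(a,b)$ is a summand of the module corresponding to $T$ if and only if $(0,e(b-a)+1)$ is a diagonal of the angulation reached just before $w_a$ is applied.*

A word splits into an initial power of $U$ and blocks $D$ and $RU^i$ exactly when it avoids $DU$. So Theorem A gives the following list.

**Corollary.** *The Kupisch words of the $d$-representation-finite Nakayama algebras are exactly the words of the following non-empty closed walks on rooted angulations.*

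- *Linear case: walks that avoid $DU$, leave the one-cell angulation by $U$, and end on first returning to it.*
- *Cyclic case: closed walks that avoid $DU$ cyclically and always have at least two cells, read from a letter other than $U$.*

In the linear case, Theorem A leaves a single candidate $T$. In the cyclic case we solve the fixed point equation. Define a partial map on $\mathbb Z$ by
$$\varphi(x)=x+ec_a+2\quad\text{if } a=\lfloor x/e\rfloor \text{ satisfies } c_{a+1}\ge c_a. \tag{1}$$
It is injective, and we call its orbits *threads*.

- A non-projective injective interval $(a,b)$ has a *birth cell*: the set of threads through $ea,\ eb+1,\ eb+2,\dots,eb+d$.
- A non-injective projective interval $(a,b)$ has a *death cell*: the set of threads through $ea-e,\dots,ea-1,\ ea,\ eb+1$.

Call $A$ *$d$-balanced* if the set of birth cells equals the set of death cells. By periodicity this is a finite check.

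Let $r$ be the number of cycles of the partial map induced by $\varphi$ on $\mathbb Z/en$. If $x$ lies over a cycle of length $p$, then $\varphi^p(x)=x+q\,en$ for some $q\ge1$. We will see that $q$ is the same for all cycles. Put $N=qr$, with $N=0$ if $r=0$.

**Theorem B.** *Let $A$ be a cyclic Nakayama algebra.*

1. *$A$ has a $d$-precluster tilting module (see §3) if and only if it is $d$-balanced. In particular, an algebra that is not $d$-balanced has no $d$-cluster tilting module.*
2. *If $A$ is $d$-balanced and $N\le2$, it has exactly one basic $d$-cluster tilting module.*
3. *If $A$ is $d$-balanced and $N\ge3$, then $N=eh+2$ for an integer $h\ge1$. The basic $d$-cluster tilting modules correspond to the $(d+1)$-angulations of an $N$-gon that are invariant under a rotation of order $q$. With $u=\lfloor h/q\rfloor$, their number is*
$$\begin{cases}\frac1{eh+1}\binom{dh}{h}&\text{if } q=1,\\[3pt] \binom{r+u-1}{u}&\text{if } q=2,\text{ or if } q>2 \text{ and } q\mid\gcd(d+1,h-1),\\[3pt] 0&\text{otherwise.}\end{cases}$$

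### Higher Auslander algebras

**Theorem C.** *Let $g\ge1$. Up to isomorphism, the higher Auslander Nakayama algebras with $n$ simples and global dimension $g$ correspond bijectively to the following data.*

- *Linear case: compositions, possibly empty, of $n-g-1$ with all parts in $(g/2,g]$.*
- *Cyclic case: compositions of $n$, up to rotation, with all parts in $(g/2,g]$ and not all parts equal to $(g+1)/2$.*

The Kupisch series are given explicitly in §5. In particular, the linear algebras of global dimension $g$ have generating function
$$\frac{z^{g+1}}{1-z^{\lfloor g/2\rfloor+1}-\cdots-z^g},$$
where $z$ marks the number of simples.

Angulations of a fixed polygon model higher cluster categories of type $A$ [BM], and they are the tool used for the self-injective case in [DI]. Our coordinates for arcs are like those in [HJ]. The new idea behind Theorems A and B is to let the polygon gain and lose cells along the Kupisch series.

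## 2. Windows and flows

The function $f$ is non-decreasing. The intervals represent all indecomposable modules. In the cyclic case they do so up to the *shift* $(a,b)\mapsto(a+n,b+n)$. In the linear case, all references to the shift should be ignored.

An interval $(a,b)$ is projective if and only if $b=f(a)$. It is injective if and only if $(a-1,b)$ is not an interval. If it is not projective, then
$$\Omega(a,b)=(b,f(a)),\qquad \tau(a,b)=(a+1,b+1).$$

**Lemma 1.** *$\operatorname{Ext}^1((a,b),Y)\neq0$ if and only if some shift $(a',b')$ of the interval $Y$ satisfies $a<a'\le b<b'\le f(a)$.*

*Proof.* We may assume that $(a,b)$ is not projective. The space $\operatorname{Hom}((s,t),Y)$ has a basis indexed by the shifts $(a',b')$ of $Y$ with $a'\le s<b'\le t$. So $\operatorname{Hom}(\Omega(a,b),Y)$ has a basis indexed by the shifts with $a'\le b<b'\le f(a)$. The restrictions of maps from $P_a$ span the basis vectors with $a'\le a$. The quotient is the Ext group. ∎

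### Windows

A *window* is an interval that is projective or injective. Order the windows lexicographically. The successor $W'$ of $W=(a,b)$ is given by one of three *steps*:

| step | condition | $W'$ |
|---|---|---|
| $U$ | $b<f(a)$ | $(a,b+1)$ |
| $R$ | $b=f(a)<f(a+1)$ | $(a+1,b+1)$ |
| $D$ | $b=f(a)=f(a+1)$ | $(a+1,b)$ |

The step is $U$ exactly when $W$ is not projective. It is $D$ exactly when $W'$ is not injective. The steps spell the Kupisch word: from $(0,1)$ to $(n-1,n)$ in the linear case, and from $(0,f(0))$ to its shift in the cyclic case.

To $W=(a,b)$ attach the polygon $\Pi_W$ with vertices $ea,\dots,eb+1$ and root $\rho_W=(ea,eb+1)$. Put
$$F_a=\{ea,\dots,ea+e-1\},\qquad B_b=\{eb+2,\dots,eb+e+1\}.$$
We use the map $\varphi$ from (1) in the linear case too. A $U$-step adds the vertices $B_b$, and a $D$-step removes $F_a$. An $R$-step replaces $F_a$ by $B_b=\varphi(F_a)$, which identifies $\Pi_W$ with $\Pi_{W'}$ as cyclically ordered sets.

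Each block is added at most once and removed at most once. So the domain of $\varphi$ consists of the vertices removed in $R$-steps, its image consists of the vertices added in $R$-steps, and $\varphi$ is strictly increasing. Since $f$ is non-decreasing,
$$\varphi(x)>\max\Pi_W\quad\text{whenever } x\in\Pi_W \text{ and } \varphi(x) \text{ is defined.}\tag{2}$$

### Arcs

An *arc* is a pair of integers $(x,y)$ such that $y-x-1$ is a positive multiple of $e$. Write
$$\langle a,b;j\rangle=(ea+j,\ eb+j+1).$$
Each arc has a unique such expression with $a<b$ and $0\le j<e$. We call $j$ its *level*. For an interval $X$, we call the arc $\langle X;0\rangle$ *projective* or *injective* if $X$ is. No other arc is called projective or injective.

If $\varphi(x)$ is defined, put $\sigma(x,y)=(y,\varphi(x))$. Let $X=(a,b)$ be a non-projective interval with $f(a)<f(a+1)$. Then $f(b)>f(a)$, so $\Omega X$ is not projective. Direct substitution gives
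$$\sigma\langle X;j\rangle=\langle\Omega X;j+1\rangle\quad(0\le j<e),\qquad \langle\Omega X;e\rangle=\langle\tau\Omega X;0\rangle.\tag{3}$$
For $(x,y)=\langle a,b;j\rangle$ with $0\le j<e$, and $(x',y')=\langle a',b';0\rangle$, we have
$$x<x'<y<y'\iff a<a'\le b<b'.\tag{4}$$

Suppose that an arc lies in the polygon of some window. Monotonicity of $f$ gives two facts.

- **(P)** If the arc starts in $F_a$, it lies in the polygon of the projective window $(a,f(a))$. It is projective exactly when it is the root of that polygon.
- **(I)** If the arc ends in $B_{b-1}$, it lies in the polygon of the injective window with right end $b$. It is injective exactly when it is the root of that polygon.

### Flows

A diagonal of a polygon is *admissible* if the number of vertices strictly on each side of it is a multiple of $e$. The admissible diagonals of $\Pi_W$ are the arcs in $\Pi_W$ other than $\rho_W$.

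A *dissection* is a set of pairwise non-crossing admissible diagonals. The number of vertices of each of its regions is congruent to $2$ modulo $e$. A diagonal of a region is admissible in the region if and only if it is admissible in the whole polygon. Hence the maximal dissections are the $(d+1)$-angulations.

A *flow* is a shift-invariant family of dissections $T_W$ of the polygons $\Pi_W$ that obeys the following rules at each step $W\to W'$.

- $U$: $T_{W'}=T_W\cup\{\rho_W\}$.
- $D$: $T_W=T_{W'}\cup\{\rho_{W'}\}$.
- $R$: $T_W$ corresponds to $T_{W'}$ under the identification of $\Pi_W$ with $\Pi_{W'}$.

In an $R$-step, the admissible diagonals starting in $F_a$ correspond under $\sigma$ to those ending in $B_b$. All others are unchanged.

A flow is *complete* if every $T_W$ is an angulation. We write $T_W^+=T_W\cup\{\rho_W\}$.

## 3. Proof of Theorem A

Put $\tau_d=\tau\Omega^{d-1}$ and $\tau_d^-=\tau^-\Omega^{-(d-1)}$. Write $M^\perp=\{Y:\operatorname{Ext}^i(M,Y)=0,\ 0<i<d\}$. A generator-cogenerator $M$ is *$d$-precluster tilting* [IS] if $M\in M^\perp$ and $\tau_dM,\tau_d^-M\in\operatorname{add}M$.

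We use three standard facts from [I1, 1.4.1, 2.2.2, 2.3].

- The functors $\tau_d$ and $\tau_d^-$ give inverse bijections between two classes of indecomposables. The first consists of the non-projective $X$ with $\operatorname{Ext}^i(X,A)=0$ for $0<i<d$. The second consists of the non-injective $Y$ with $\operatorname{Ext}^i(\operatorname{Hom}_K(A,K),Y)=0$ for $0<i<d$.
- A generator-cogenerator $M$ is $d$-cluster tilting if and only if $M^\perp=\operatorname{add}M$.
- Every $d$-cluster tilting module is $d$-precluster tilting.

By the first fact, a generator-cogenerator with $M\in M^\perp$ is $d$-precluster tilting exactly when $\tau_d$ maps its non-projective indecomposable summands onto its non-injective ones.

Identify a basic module $M$ with the shift-invariant set $\mathcal C$ of intervals that are summands of $M$. Put
$$\mathcal A(\mathcal C)=\{\langle\Omega^jX;j\rangle: X\in\mathcal C,\ 0\le j<e,\ \Omega^jX\ne0\}.$$

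**Lemma 2.** *Let $Y$ be an interval with injective envelope $W$. Then $Y\in M^\perp$ if and only if $\langle Y;0\rangle$ crosses no arc of $\mathcal A(\mathcal C)$ lying in $\Pi_W$.*

*Proof.* Write $Y=(a',b')$ and $W=(a_0,b')$. The arc $\langle Y;0\rangle$ ends at the last vertex of $\Pi_W$. By (4), an arc $\langle a,b;j\rangle$ of level $j$ lies in $\Pi_W$ and crosses $\langle Y;0\rangle$ exactly when $a_0\le a<a'\le b<b'$. Moreover, $a_0\le a$ is equivalent to $b'\le f(a)$. Now apply Lemma 1 to $\operatorname{Ext}^{j+1}(X,Y)=\operatorname{Ext}^1(\Omega^jX,Y)$. ∎

**Proposition 3.** *Basic $d$-precluster tilting modules correspond bijectively to flows, by the rule*
$$T_W^+=\{\text{arcs of }\mathcal A(\mathcal C)\text{ lying in }\Pi_W\}.\tag{5}$$
*The $d$-cluster tilting modules correspond to the complete flows.*

*Proof.* **Step 1: a precluster tilting module gives a flow.** Write $\mathcal A=\mathcal A(\mathcal C)$. It contains all roots, because $M$ is a generator-cogenerator.

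Let $X\in\mathcal C$ and $0\le j<e$, and suppose that $\Omega^jX=(a,b)$ is not projective. If $f(a+1)=f(a)$, then Lemma 1 gives $\operatorname{Ext}^{j+1}(X,P_{a+1})\ne0$, which is impossible. So $f(a)<f(a+1)$, formula (3) applies, and $\Omega^{j+1}X$ is not projective.

By induction, this holds for all non-projective $X\in\mathcal C$ and all $j<e$. Also, $\tau_d$ maps the non-projective members of $\mathcal C$ onto the non-injective ones. We obtain:

> $(*)$ The map $\sigma$ is defined on every non-projective arc of $\mathcal A$ and sends it into $\mathcal A$. Every non-injective arc of $\mathcal A$ arises in this way.

Define $T_W$ by (5). We check the three rules at a step from $W=(a,b)$ to $W'$.

- In a $D$-step, $\varphi$ is undefined on $F_a$. By (P) and $(*)$, no member of $T_W$ starts in $F_a$. This is the $D$-rule.
- In a $U$-step, $B_b$ is disjoint from the image of $\varphi$. By (I) and $(*)$, no member of $T_{W'}$ ends in $B_b$. This is the $U$-rule.
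- In an $R$-step, use (P), (I), $(*)$ and the injectivity of $\sigma$. They show that $\sigma$ maps the members of $T_W$ starting in $F_a$ onto the members of $T_{W'}$ ending in $B_b$. This is the $R$-rule.

It remains to exclude crossings. Call a pair of arcs $\alpha=(x,y)$, $\beta=(x',y')$ in $\mathcal A$ *bad* if $\varphi(x)$ is defined and
$$x<x'<y<y'<\varphi(x).$$
A projective arc in $\Pi_W$ ends at the last vertex of $\Pi_W$. So by $(*)$ and (2), two crossing members of $T_W$ would form a bad pair.

Let $(\alpha,\beta)$ be bad. Write $\alpha=\langle a,b;j\rangle$, where $(a,b)=\Omega^jX$ with $X\in\mathcal C$ and $j<e$. The arc $\alpha$ is not projective, since otherwise $\varphi(x)=y+1$.

Suppose that $\beta=\langle a',b';0\rangle$ has level $0$. Then (4) and $y'<\varphi(x)$ give $a<a'\le b<b'\le f(a)$. Hence $\operatorname{Ext}^{j+1}(M,M)\ne0$, a contradiction.

So $\beta$ has non-zero level, and in particular it is not projective. Then $\varphi(x')$ is defined and exceeds $\varphi(x)$, so $(\beta,\sigma\alpha)$ is bad again. Repeating the argument, all of $\beta,\sigma\alpha,\sigma\beta,\sigma^2\alpha,\dots$ have non-zero level. This is impossible, because $\sigma$ raises the level by $1$ modulo $e$.

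**Step 2: a flow gives a precluster tilting module.** Given a flow, put $\mathcal A=\bigcup_WT_W^+$ and $\mathcal C=\{X:\langle X;0\rangle\in\mathcal A\}$. Then $\mathcal C$ is shift-invariant and contains all windows.

The windows whose polygons contain a given arc are consecutive. By the three rules, membership of that arc in $T_W^+$ is constant along them. Thus
$$T_W^+=\{\text{arcs of }\mathcal A\text{ lying in }\Pi_W\}.\tag{6}$$

Let $\alpha=\langle a,b;j\rangle\in\mathcal A$ be a non-projective arc of level $j$. By (P) and (6), $\alpha\in T_W$ for $W=(a,f(a))$. In particular $b<f(a)$, and $W$ is not the last window. The step leaving $W$ is not $U$, since $W$ is projective. It is not $D$, since $\alpha$ starts in $F_a$. So it is $R$. Hence (3) applies and $\sigma\alpha\in\mathcal A$.

Dually, let $\beta\in\mathcal A$ be non-injective. By (I) and (6), there is an injective window $W'$ such that $\beta\in T_{W'}$ and $\beta$ ends among the last $e$ vertices of $\Pi_{W'}$. Then $W'$ is not the first window, and the step into it is neither $D$ nor $U$. So $\beta=\sigma\alpha$ for a non-projective $\alpha\in\mathcal A$.

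Thus $(*)$ holds. Follow arcs forwards and backwards to level $0$ using (3). This shows that $\mathcal A=\mathcal A(\mathcal C)$, and that $\tau_d$ maps the non-projective members of $\mathcal C$ onto the non-injective ones. Lemma 2 and (6) give $M\in M^\perp$. So $M$ is $d$-precluster tilting.

The two constructions are mutually inverse, by (6) and because each $\langle X;0\rangle$ lies in some polygon.

**Step 3: completeness.** Suppose that the flow is complete, and let $Y\in M^\perp$ be an interval with injective envelope $W$. By Lemma 2 and the maximality of $T_W$, we have $\langle Y;0\rangle\in T_W^+$. So $Y\in\mathcal C$, and $M$ is $d$-cluster tilting.

Suppose that the flow is not complete. Then some $\Pi_W$ has a *free* diagonal: one that is admissible, is not in $T_W$, and crosses no member of $T_W$. Every step carries a free diagonal to a free diagonal. For a $D$-step this holds because the removed cell has no admissible diagonal.

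In the linear case this is impossible, since the last polygon has no admissible diagonal. In the cyclic case the free diagonal is moved by $\sigma$ infinitely often. So some $R$-step $W\to W'$ moves it to an arc of level $0$. That arc ends at the last vertex of $\Pi_{W'}$, so it is $\langle Y;0\rangle$ for an interval $Y$ with injective envelope $W'$. By Lemma 2, $Y\in M^\perp$, although $Y\notin\mathcal C$. So $M$ is not $d$-cluster tilting. ∎

*Proof of Theorem A.* Relabel each $\Pi_W$ so that its first vertex is $0$. The rules for a complete flow then become the moves $U,R,D$. So complete flows are the solutions of $T\cdot w=T$, extended periodically in the cyclic case. The description of the summands follows from (5) and (P). ∎

### Examples

**Homogeneous relations.** The linear algebra $KQ/\operatorname{rad}^l$, with $2\le l\le n$, has word $U^{l-1}R^{n-l}D^{l-1}$. The word $U^{l-1}$ produces the fan at the first vertex, and $D^{l-1}$ is defined only on the fan at the last vertex. So a $d$-cluster tilting module exists if and only if one of the following holds:

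- $l=2$ and $d\mid n-1$;
- $l\ge3$ and $e(n-l)\equiv1 \pmod{el+2}$.

This recovers the classification in [V1].

**Non-uniqueness in finite global dimension.** Take $d=2$ and the cyclic Kupisch series consisting of six 4's followed by ten 3's. Read cyclically, its word is $UR^5DR^{10}$, which fixes every rooted triangulation of the pentagon. So the algebra has exactly five basic 2-cluster tilting modules. The map $f$ on $\mathbb Z/16$ has the single cycle $2,6,9,12,15$, which winds once. By Shen's criterion [Sh1], this means that the global dimension is finite.

## 4. Proof of Theorem B

Let $A$ be cyclic. The map $\varphi$ induces a partial injection of the finite set $\mathbb Z/en$. Hence each thread is either finite or infinite in both directions.

By (2), distinct vertices of $\Pi_W$ lie on distinct threads. From now on we regard $\Pi_W$ as a cyclically ordered set of threads. In these terms:

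- An $R$-step changes nothing.
- A $U$-step inserts $e$ finite threads that have not appeared before. With their two neighbours they form a birth cell.
- A $D$-step deletes $e$ finite threads that never reappear. With their two neighbours they form a death cell.

Distinct $U$-steps have distinct birth cells, and distinct $D$-steps have distinct death cells.

The set $Z$ of infinite threads lies in every $\Pi_W$, with a cyclic order independent of $W$. The shift $x\mapsto x+en$ preserves this order, so it acts on $Z$ as a rotation. Its orbits correspond to the cycles of $\varphi$ on $\mathbb Z/en$, and the size of an orbit is the number $q$ attached to the cycle. So $q$ is the same for all cycles, the rotation has order $q$, and $|Z|=N$.

**A flow forces balance.** In any flow, a $U$-step adds its birth cell to the set of regions, and a $D$-step removes its death cell. Nothing else changes the set of regions.

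A birth cell contains a finite thread, so it must eventually be removed. Hence it is a death cell. Symmetrically, every death cell is a birth cell.

**Balance gives a smallest flow.** Suppose that $A$ is $d$-balanced. Each birth cell is the death cell of a unique $D$-step. That step comes after its $U$-step, because the cell contains threads that first appear at the $U$-step. Call the cell *living* at the windows between these two steps. All its threads are present at those windows.

Let $T^0_W$ be the set of diagonals of $\Pi_W$ that are sides of living cells. This family is shift-invariant and obeys the $R$-rule.

In a $U$-step, a chord of $\Pi_W$ is a diagonal of $\Pi_{W'}$ exactly when it is a diagonal of $\Pi_W$ or equals $\rho_W$. The new cell contributes precisely $\rho_W$. So the $U$-rule holds. The $D$-rule follows symmetrically.

Let $\delta\in T_W^0$ be a side of the living cell $E$. Just before the birth of $E$, the chord $\delta$ was not a diagonal. So $\delta$ was added as a root in some $U$-step, and has stayed in $T^0$ from then until $W$. When it was added, it had three properties:

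1. it was admissible;
2. it crossed no member of $T^0$ already present;
3. one of its two open sides contained no infinite thread.

These properties persist under the steps. By the first two, $T^0$ is a flow. Together with Proposition 3, this proves part 1 of the theorem.

In any flow, a living cell is a region, since only its own $D$-step can remove it. So every flow contains $T^0$.

**The remaining freedom.** Call a region of $T_W^0$ *permanent* if it is not a living cell. The set of permanent regions does not depend on $W$, so all their vertices lie in $Z$.

If $N\le2$, there is no permanent region. Then $T^0$ is complete and is the only flow. This proves part 2.

Let $N\ge3$. By property 3, no diagonal of $T_W^0$ meets the interior of the convex hull of $Z$. So $Z$ lies in a single region. A birth cell contains at most two infinite threads, so this region is permanent. It therefore equals $Z$, and it is the only permanent region. In particular $N=eh+2$ with $h\ge1$.

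For any flow $T$, the set $T_W\setminus T_W^0$ is a dissection of $Z$. By the three rules it is independent of $W$. By shift-invariance it is invariant under the rotation. Conversely, adding an invariant dissection of $Z$ to $T^0$ gives a flow. That flow is complete exactly when the dissection is an angulation. This gives the bijection in part 3.

**Counting.** Let $G(z)$ count rooted angulations by their number of cells, with constant term $1$. Then $G=1+zG^d$, and Lagrange inversion gives
$$[z^u]G^s=\frac{s}{du+s}\binom{du+s}{u}.$$
For $q=1$ the number of angulations is $[z^h]G=\frac1{eh+1}\binom{dh}h$.

Let $q\ge2$, and draw $Z$ as a regular polygon. In an invariant angulation, the centre lies on a diagonal or inside a cell.

- *The centre lies on a diagonal.* This requires $q=2$ and $h=2u$. There are then $r=eu+1$ diameters, and each has $[z^u]G$ invariant completions. The total is $\binom{du}{u}=\binom{r+u-1}{u}$.
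- *The centre lies inside a cell.* This requires $d+1=qs$ and $h=qu+1$ for integers $s,u$. Then $r=eu+s$. An invariant angulation with a marked vertex of the central cell is given by the position of that vertex and by the angulations attached to the next $s$ sides. These have $u$ cells in all. The total is
$$\frac{N}{d+1}[z^u]G^s=\frac{r}{r+u}\binom{r+u}{u}=\binom{r+u-1}{u}.$$

The two sets of numerical conditions exclude each other. For $q=2$ one of them always holds: if $h$ is odd, then $e$ is even because $N$ is, so $2\mid d+1$. This proves the formula. ∎

If $A$ is self-injective of Loewy length $l$, there are no birth or death cells. Then $N=el+2$, $h=l$ and $r=\gcd(N,en)$. This is the case treated in [DI].

## 5. Proof of Theorem C

Call an indecomposable module *even* or *odd* according to the parity of its projective dimension. We use two results on a Nakayama algebra $A$ of finite global dimension.

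- **(H1)** ([Ma]; [R, Proposition 1.1].) An indecomposable module has at most one even composition factor, counted with multiplicity. It is odd if and only if all its factors are odd. In that case its projective dimension is the maximum of theirs.
- **(H2)** ([R, Proposition 5.1].) $A$ is a higher Auslander algebra of global dimension $g$ if and only if every indecomposable module that is not torsionless has projective dimension $g$.

Here *torsionless* means that the module embeds in a projective module. An interval $(a,b)$ is torsionless exactly when $b\in\operatorname{im}f$. For a non-projective simple module we have $\Omega^2S_a=(f(a),f(a+1))$, read as zero if the two ends agree.

Put $k=\lceil g/2\rceil$ and $k'=\lfloor g/2\rfloor$.

### The algebras

In the linear case, take a composition $(p_1,\dots,p_{m-1})$ as in Theorem C. In the cyclic case, take $(p_1,\dots,p_m)$ and extend it periodically to all integer indices. Put
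$$t_1=1,\qquad t_{i+1}=t_i+p_i-k,\qquad x_t=\#\{i:t_i=t\}.$$
The condition $g/2<p_i\le g$ says that the gaps $t_{i+1}-t_i$ lie in $[0,k']$, and are non-zero if $g$ is even. In the cyclic case, the extra condition says that $L=\sum_{i=1}^m(p_i-k)$ is positive. The sequence $(x_t)$ then has period $L$.

Form the following blocks of symbols, where exponents denote repetition:
$$\Lambda_t=\begin{cases}\big(1^{x_{t-k+1}},\,3^{x_{t-k+2}},\dots,(2k-1)^{x_t},\,\bullet\big)&g\text{ odd},\\[2pt] \big(\bullet,\,(2k-1)^{x_t},\dots,3^{x_{t-k+2}},\,1^{x_{t-k+1}}\big)&g\text{ even}.\end{cases}\tag{7}$$
Concatenate them for $1\le t\le L:=t_m+k'$ in the linear case, and for all $t\in\mathbb Z$ in the cyclic case. The positions in this sequence index the simple modules. Define the Kupisch series as follows.

> At the first entry of $\Lambda_t$, the value of $c$ is $|\Lambda_t|$. It drops by $1$ after an entry $1$. It stays constant after any other number. It rises by $x_{t+1}$ after the $\bullet$ of $\Lambda_t$.

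This is consistent, because $|\Lambda_{t+1}|=|\Lambda_t|-x_{t-k+1}+x_{t+1}$. At the position $s_t$ of the $\bullet$ of $\Lambda_t$ we get
$$c_{s_t}=1+\sum_{t-k'<v\le t}x_v.\tag{8}$$
By the bound on the gaps, this is at least $2$, except at the last position in the linear case, where it is $1$. At a numbered position $a$, the range $[a,f(a))$ includes the next $\bullet$, so $c_a\ge2$. Thus we have a Kupisch series.

Each $t_i$ contributes $k$ numbered entries, so $n=L+km$. This equals $g+1+\sum p_i$ in the linear case and $\sum p_i$ in the cyclic case.

For example, take $g=3$ and the composition $(3,3)$. The blocks are $(3,\bullet)(1,3,\bullet)(1,3,\bullet)(1,\bullet)$. They give the non-concave linear Kupisch series $(2,2,3,2,2,3,2,2,2,1)$.

### They are higher Auslander algebras

Let $E_t$ be the interval formed by the $\bullet$ and the entries $2k-1$ of $\Lambda_t$. By construction:

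- a simple labelled $1$ has projective dimension $1$;
- $\Omega^2$ sends a simple labelled $i\ge3$ to a simple labelled $i-2$;
- $\Omega^2S_{s_{t-1}}=E_t$, except that $E_1=P_0$ in the linear case.

So the numbers are the projective dimensions of the corresponding simples. The radical of $P_{s_t}$ has only numbered factors. Hence the global dimension is finite.

Suppose that $(a,b)$ is not torsionless. Then $b$ lies strictly between the two ends of some $E_t$. Since $b\le f(a)$, we have $a>s_{t-1}$, where $s_0=-1$ in the linear case.

If $g$ is odd, all factors of $(a,b)$ are numbered, and its socle is labelled $g$. If $g$ is even, then $b=s_t+1<f(a)\le s_{t+1}$. In that case all factors of $\Omega(a,b)$ are numbered, and its top is labelled $g-1$.

In both cases (H1) gives $\operatorname{pd}(a,b)=g$. By (H2), the algebra is a higher Auslander algebra of global dimension $g$.

### There are no others

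Let $A$ be a higher Auslander Nakayama algebra of global dimension $g$. Related restrictions on second syzygies appear in [R], [Sh2] and [HSZ]; we derive what we need directly.

List the positions of the even simples in increasing order as $s_t$. Here $t\in\mathbb Z$ in the cyclic case. In the linear case $1\le t\le L$ and $s_L=n-1$.

By (H1), each indecomposable projective has exactly one even factor. Applying this to $P_{s_{t-1}}$ and $P_{s_{t-1}+1}$ gives
$$f(s_{t-1})\le s_t<f(s_{t-1}+1).$$
So $E_t:=\Omega^2S_{s_{t-1}}$ has $S_{s_t}$ as its unique even factor. In the linear case put $E_1=P_0$, which has the same property.

In a non-zero second syzygy of a simple module, no composition factor above the socle is torsionless. The same holds for $P_0$ in the linear case. By (H2), all these factors have projective dimension $g$. This has three consequences.

**(a)** Let $S$ be an odd simple with $\operatorname{pd}S\ge3$. By (H1), all factors of $\Omega^2S$ have projective dimension at most $g-2$. So $\Omega^2S$ is simple.

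**(b)** If $g$ is odd, the even factor of $E_t$ is its socle. Above it lie some number $x_t\ge0$ of factors of projective dimension $g=2k-1$.

**(c)** If $g$ is even, the even factor of $E_t$ is its top, and $E_t$ has length $1+x_t$ with $x_t\in\{0,1\}$. If $x_t=1$, the socle of $E_t$ is the syzygy of the interval $(s_{t-1}+1,s_t+1)$, which is not torsionless. So the socle has projective dimension $g-1=2k-1$.

Let $\Lambda_t$ consist of the positions $s_{t-1}<a\le s_t$ if $g$ is odd, and of the positions $s_t\le a<s_{t+1}$ if $g$ is even. In the linear case we use $s_0=-1$ and $s_{L+1}=n$. Label each even simple by $\bullet$ and each odd simple by its projective dimension.

By (b) and (c), $f$ sends the first position of $\Lambda_t$ to the first position after $\Lambda_t$. Therefore $\Lambda_{t+1}$ is the concatenation of the modules $\Omega^2S_a$ for $a\in\Lambda_t$. By (a), (b) and (c), it arises from $\Lambda_t$ by deleting the 1's, lowering the other numbers by $2$, and inserting $x_{t+1}$ entries $2k-1$ next to the $\bullet$.

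All labels are at most $2k-1$, and $\Lambda_1=E_1$ in the linear case. So the blocks have the form (7), where in the linear case $x_t=0$ outside $[1,L]$. Since $f(a+1)-f(a)$ is the length of $\Omega^2S_a$, the Kupisch series is given by the rule above. In particular (8) holds.

List each $t$ with multiplicity $x_t$ to obtain a non-decreasing sequence $(t_i)$. If $g$ is even, it is strictly increasing by (c). The only possible simple projective is the last simple of a linear algebra. So (8) forces every gap to be at most $k'$.

In the linear case, $c_0\ge2$ gives $t_1=1$, and (8) gives $L=t_m+k'$. In the cyclic case, $(x_t)$ is non-zero by (8), and it has period $L>0$, the number of even simples.

Hence $A$ is the algebra constructed from the parts $p_i=k+t_{i+1}-t_i$. These parts were read off from the projective dimensions of the simple modules. So they are determined by $A$, up to rotation in the cyclic case. This proves Theorem C. ∎
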